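\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb C)}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\HHH}{\mathbb H^3}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\C}{\mathscr C}

\begin{document}

\title[Pants and tori detect quasi-Fuchsian structures]
{Pairs of pants and one-holed tori detect quasi-Fuchsian projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-to-global theorem for complex projective structures on a closed hyperbolic surface of any genus. Suppose that the holonomy is simple-stable, and that for some $r>0$ the developing map is injective on the $r$-neighborhood of each lift of each geodesic pair of pants and one-holed torus. Then the developing map is injective and the holonomy is quasi-Fuchsian. It follows that a developing map extends quasiconformally to the sphere if and only if its restrictions to such neighborhoods do so uniformly. This reduces the higher genus form of Bowditch's conjecture to an embedding problem for subsurfaces of Euler characteristic $-1$. We do not prove the conjecture itself.
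\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

Let $S=\HH/\Gamma$ be a closed oriented hyperbolic surface and let $\rho:\Gamma\to\PSL$ be a representation. This paper concerns the extent to which simple closed curves, and the subsurfaces they bound, decide whether $\rho$ is discrete.

For the once-punctured torus the question goes back to Bowditch \cite{Bow}, who conjectured that his Q-conditions on simple traces characterize the quasi-Fuchsian representations. Tan, Wong and Zhang \cite{TWZ} showed that, up to accidental parabolics, these conditions say that there are no end invariants, and asked how the theory extends to other surfaces. Bowditch's conjecture was recently proved by H.~Tan, Y.~Zhang and Y.~Zhang \cite{TZZ}, using trace identities on the Farey tree and interval arithmetic. Those identities are special to the smallest surfaces. In higher genus the role of the Q-conditions is played by the following analogue of Minsky's primitive stability \cite{Min}; see \cite{CMS,RA}. Fix a continuous $\rho$-equivariant map $\Phi:\HH\to\HHH$.

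\begin{defn}(Simple stability)
The representation $\rho$ is \emph{simple-stable} if there are $c,C>0$ such that
\begin{equation}\label{eq:stable}
d(\Phi(x),\Phi(y))\ge c\,d(x,y)-C
\end{equation}
whenever $x$ and $y$ lie on a common lift of a simple closed geodesic.
\end{defn}

The expected answer is as follows. It is closely tied to Goldman's conjectural picture of the mapping class group action \cite{Gol}, in which quasi-Fuchsian space is the largest domain of discontinuity.

\begin{conj}\label{conj}
Every simple-stable representation is quasi-Fuchsian.
\end{conj}

We approach it through projective structures. A \emph{developing map} with holonomy $\rho$ is a $\rho$-equivariant orientation preserving local diffeomorphism $D:\HH\to\Chat$. We do not require $D$ to be holomorphic, so the hyperbolic metric may be chosen independently of the projective structure. By Gallo, Kapovich and Marden \cite{GKM}, every non-elementary representation that lifts to $\mathrm{SL}(2,\mathbb C)$ has a developing map.

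\begin{defn}(Pieces and tiles)
A \emph{piece} is a component of the complement of a union of disjoint simple closed geodesics in $S$ which is a pair of pants or a one-holed torus. A \emph{tile} is the closure of a component of the preimage of a piece in $\HH$. The closed $r$-neighborhood of a tile $P$ is denoted by $N_r(P)$.
\end{defn}

Our main result is that injectivity can be tested one tile at a time.

\begin{thm}\label{thm:main}
Let $D$ be a developing map with simple-stable holonomy $\rho$. Suppose there is $r>0$ such that $D$ is injective on $N_r(P)$ for every tile $P$. Then $D$ is injective and $\rho$ is quasi-Fuchsian.
\end{thm}

\begin{cor}\label{cor}
A representation is quasi-Fuchsian if and only if it is simple-stable and has a developing map which, for some $r>0$, is injective on $N_r(P)$ for every tile $P$.
\end{cor}

The next result makes no assumption on the holonomy. Regard $\HH$ as the unit disk in $\Chat$.

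\begin{thm}\label{thm:qc}
For a developing map $D$ the following are equivalent.
\begin{enumerate}
\item[(i)] The holonomy is quasi-Fuchsian, and $D$ is a diffeomorphism onto a component of its domain of discontinuity.
\item[(ii)] $D$ extends to a quasiconformal homeomorphism of $\Chat$.
\item[(iii)] There are $r>0$ and $K\ge1$ such that, for every tile $P$, the restriction of $D$ to $N_r(P)$ extends to a $K$-quasiconformal homeomorphism of $\Chat$.
\end{enumerate}
\end{thm}

Here $r$ may be arbitrarily small and $K$ arbitrarily large. This separates the theorems from the usual local-to-global principle for quasigeodesics, which needs control of all segments up to a length determined by the constants. They are closer in spirit to J{\o}rgensen's theorem \cite{Jor} that discreteness is decided by two-generator subgroups, except that only subgroups carried by embedded subsurfaces appear.

The closest earlier results show that weaker hypotheses carry little information. Baba \cite{Bab} proved that \emph{every} projective structure has some decomposition into pants and cylinders on each of which the developing map is injective. Cooper and Manning \cite{CM} found non-faithful representations which kill no simple closed curve.

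We stress that Conjecture \ref{conj} is not settled here. By Corollary \ref{cor}, what remains is to find, for a given simple-stable representation, one developing map that embeds uniform neighborhoods of all tiles. We also do not know whether Theorem \ref{thm:main} holds with $r=0$, or whether its injectivity statement holds without stability.

The proof is a descent. Given two points with the same image under $D$, we measure how far they are from being the ends of a simple geodesic segment. A construction of Luo and Tan \cite{LT}, made for their dilogarithm identity, leads to a tile that is strictly closer to both points. We then grow a neighborhood of this tile until its image first touches itself. The Jordan curve theorem forces the first contact to occur along a simple segment, an argument in the tradition of Maskit's planarity theorem \cite{Mas}. So every pair can be improved. Finally, stability and the counting theorem of Birman and Series \cite{BS} show that a best pair exists once some small disks are removed from $S$.

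In \S\ref{s:notation} we fix notation, and in \S\ref{s:basic} we prove three lemmas. The first contact is studied in \S\ref{s:contact}, and the theorems are proved in \S\ref{s:proofs}. The Appendix extends \eqref{eq:stable} from simple closed geodesics to all simple segments.

\section{Notation and definitions}\label{s:notation}

\subsection{Tiles}
A tile $P$ is a closed convex set bounded by disjoint lines, each of which is a lift of a simple closed geodesic. Its stabilizer $\Gamma_P$ is free of rank two and acts cocompactly on every $N_t(P)$. If the interiors of $P$ and $gP$ meet, then $g\in\Gamma_P$. Every point of $\HH$, and every lift of a simple closed geodesic, lies in some tile.

\subsection{Simple segments}
Segments, rays and lines are always geodesic, and a point counts as a segment. Translates and equivalence refer to the action of $\Gamma$. A segment, ray or line $\sigma$ is \emph{simple} if no translate crosses it transversely at a point interior to both. Limits of simple segments are simple.

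If two interior points of a simple segment are equivalent, then it covers more than one period of a closed geodesic, and that geodesic must be simple. An endpoint of a simple segment $\sigma$ is \emph{stuck} if it is an interior point of a translate transverse to $\sigma$. It is \emph{free} if it lies on no other translate. If $\sigma$ cannot be prolonged at one end while remaining simple, then that endpoint is stuck, since only finitely many translates come near $\sigma$.

\subsection{Double pairs and depth}
A \emph{double pair} for $D$ is a pair of distinct points $z,w\in\HH$ with $D(z)=D(w)$. Since $D$ is locally injective, a limit of double pairs is a double pair. The \emph{depth} of a pair is
\[
\delta(z,w)=\min\bigl\{\max\{d(z,f),d(w,f')\} : [f,f']\text{ is simple}\bigr\}.
\]
This function is continuous and $\Gamma$-invariant, and $\delta(z,w)\le d(z,w)$.

We shall often use the following consequence of the openness of $D$: if $D$ is injective on an open set $V$, then
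\begin{equation}\label{eq:open}
D(V)\cap D(\partial V)=\emptyset .
\end{equation}

\subsection{Holes}\label{ss:holes}
A \emph{system of holes} is the family of lifts of finitely many open round disks in $S$ whose closures are embedded and disjoint.

Let $Z\subset\HH$ be closed, $\Gamma$-invariant and of zero length, that is, of zero one-dimensional Hausdorff measure. Then $Z$ is covered by a system of arbitrarily small holes, each of which meets $Z$. To see this, cover $Z/\Gamma$ by finitely many disks that meet it and whose radii have small sum. Whenever the closures of two disks meet, replace them by one disk containing both, with radius at most the sum of their radii. This process terminates.

\section{Basic results}\label{s:basic}

\subsection{Enclosing a simple segment}
The first lemma provides the strict gain in the descent. Its first case is the construction of Luo and Tan \cite{LT}. The other cases are needed because our segments are not generic.

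\begin{lem}\label{lem:enclose}
Let $V,V'\subset\HH$ be open sets whose closures both meet a simple segment $\sigma$. Then some tile meets both $V$ and $V'$.
\end{lem}

\begin{proof}
Choose $f\in\sigma\cap\overline V$ and $f'\in\sigma\cap\overline{V'}$. If $f=f'$, replace $\sigma$ by a very short segment from $V$ to $V'$. So we may assume $f\ne f'$.

\emph{Case 1: both endpoints are stuck.} We show that $\sigma$ lies in the interior of a tile which is invariant under every $g$ with $g\sigma\cap\sigma\neq\emptyset$.

The segment does not lie on a lift of a simple closed geodesic, so its interior embeds in $S$. Its image is therefore a graph $X$ obtained from an interval by gluing each endpoint to an interior point, and $\chi(X)=-1$. A geodesic passes through each vertex, so every corner of $S\setminus X$ has angle at most $\pi$. The exterior angles at all the corners add up to
\[
\sum_v(\pi\deg v-2\pi)=-2\pi\chi(X)=2\pi .
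\]
By Gauss--Bonnet, no component of $S\setminus X$ is a disk. A regular neighborhood of $X$ is thus an incompressible pair of pants or one-holed torus. Hence the stabilizer of the component $\widetilde X\supset\sigma$ of the preimage of $X$ is $\Gamma_P$ for some tile $P$.

The distance to $P$ attains a maximum on $\widetilde X$. Every point of $\widetilde X$ is interior to a translate of $\sigma$ contained in $\widetilde X$, and the distance to $P$ has no positive local maximum along a geodesic. So $\widetilde X\subset P$. If $\widetilde X$ met a boundary line of $P$, one of these translates would lie in that line, and the translate on which its endpoint is stuck would leave $P$. Thus $\widetilde X$ lies in the interior of $P$.

\emph{Case 2: one endpoint is free and the other is free or stuck.} By ergodicity of the geodesic flow, lines containing no simple ray are dense. Choose such lines $\ell_n$ through points $x_n\in V$ and $x_n'\in V'$, with $x_n\to f$ and $x_n'\to f'$. They converge to the line containing $\sigma$. Any simple segment of $\ell_n$ can be prolonged until both ends are stuck, and so lies in a tile by Case 1.

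If both endpoints are free, then $\sigma$ is disjoint from its other translates. So $[x_n,x_n']$ is simple for large $n$, and we are done.

Otherwise write $\sigma=[a,e]$, with $a$ free and $e$ stuck on $g\sigma$. The only other translates that meet $\sigma$ are $g^{\pm1}\sigma$. Let $e_n=\ell_n\cap g\ell_n$, so that $e_n\to e$. Choose $a_n\in\ell_n$ tending to $a$ so that $\sigma_n=[a_n,e_n]$ contains $x_n$ if $f\neq e$, and contains $x_n'$ if $f'\ne e$. For large $n$ the segment $\sigma_n$ is simple and $e_n$ is stuck on $g\sigma_n$. Hence $\sigma_n$ lies in a $g$-invariant tile $P_n$.

By convexity, $P_n$ contains the triangle with vertices $ga_n,g^2a_n,g^2e_n$. The limiting triangle contains $e$ in its interior, because $e$ is interior to $[ga,ge]$ and $ge$ is interior to the transverse side $[g^2a,g^2e]$. So for large $n$ the tile $P_n$ contains a fixed neighborhood of $e$ as well as $\sigma_n$. It therefore meets $V$ and $V'$.

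\emph{Case 3: some endpoint is neither free nor stuck.} Then either $\sigma$ projects to an embedded loop with one corner, or it lies on a lift $A$ of a simple closed geodesic. In the first situation, prolonging one end slightly leads to Case 2.

In the second, choose $x\in V\setminus A$ and $x'\in V'\setminus A$ very close to $A$. If they are on the same side of $A$, both lie in a tile adjacent to $A$. If not, then $[x,x']$ lies in the lift of an embedded collar, and the signed distance to $A$ is strictly monotone along it. So $[x,x']$ is disjoint from its other translates, and Case 2 applies.
\end{proof}

\subsection{Long double pairs}
The second lemma provides compactness. Proposition \ref{prop:arcs} in the Appendix shows that a simple-stable representation satisfies \eqref{eq:stable}, with other constants, for all simple segments $[x,y]$.

\begin{lem}\label{lem:long}
Let $D$ have simple-stable holonomy and let $T>0$. There is a closed $\Gamma$-invariant set $Z\subset\HH$ of zero length with the following property. If $M\subset\HH$ is closed, $\Gamma$-invariant and disjoint from $Z$, then the set of double pairs in $M$ of depth at most $T$ is compact modulo $\Gamma$.
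\end{lem}

\begin{proof}
Let $B$ be a closed ball of radius $R_0$ about a point $o$, with $\Gamma B=\HH$, and put $R=T+R_0$. Let $\Gamma_R$ be the set of $g\in\Gamma$ with $\delta(o,go)\le R$. It is closed under inversion.

By Birman and Series \cite{BS}, the number of $g\in\Gamma_R$ with $d(o,go)\le n$ is at most a polynomial in $n$. We recall the reason. After a small perturbation, a simple segment embeds in $S$ and is transverse to a fixed geodesic triangulation. Its normal isotopy class is then determined by the numbers of normal arcs of each type and by the positions of its two ends. This is a bounded number of integers, each of size $O(n)$, and the class determines $g$ up to boundedly many choices.

Use the ball model of $\HHH$, with origin $O$. By Proposition \ref{prop:arcs},
\begin{equation}\label{eq:growth}
d(O,\rho(g)O)\ge c\,d(o,go)-C_1\qquad(g\in\Gamma_R).
\end{equation}
Given $g\in\Gamma_R$, take a unit speed simple segment $\sigma$ which starts within $R$ of $o$ and ends within $R$ of $go$. For each integer $k$ in its domain choose $g_k$ with $\sigma(k)\in g_kB$. Then $g_k\in\Gamma_R$ and $|d(o,g_ko)-k|\le 2R$. The points $\rho(g_k)O$, followed by $\rho(g)O$, form a chain with bounded hyperbolic steps. By \eqref{eq:growth} the $k$th step has Euclidean length at most a constant times $e^{-ck}$. So if $\sigma$ has length at least $n$, then
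\[
|\rho(g)O-\rho(g_n)O|\le C_2e^{-cn}.
\]
Let $\Lambda\subset\Chat$ be the compact set of accumulation points of $\rho(\Gamma_R)O$. For each $n$ it is covered by polynomially many balls of radius $C_2e^{-cn}$, so it has zero length. Since $D$ is locally bi-Lipschitz, the closed set $Z=\Gamma\cdot(B\cap D^{-1}(\Lambda))$ has zero length too.

It remains to bound $d(z,w)$ over the double pairs in question. Suppose that $d(z_n,w_n)\to\infty$. After translating and passing to a subsequence, we have $w_n=h_nw_n'$, where $z_n\to z$ and $w_n'\to w$ in $B\cap M$. Then $h_n^{\pm1}\in\Gamma_R$ and $h_n\to\infty$. By \eqref{eq:growth} we may assume that $\rho(h_n)^{\pm1}O\to\zeta^\pm\in\Lambda$. Thus $\rho(h_n)\to\zeta^+$ locally uniformly on $\Chat\setminus\{\zeta^-\}$. Since $D(z_n)=\rho(h_n)D(w_n')$, either $D(w)=\zeta^-$ or $D(z)=\zeta^+$. Both contradict $M\cap Z=\emptyset$.
\end{proof}

\subsection{Sectors at limit points}

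\begin{lem}\label{lem:sector}
Let $G$ be a finitely generated non-elementary Kleinian group with domain of discontinuity $\Omega$. Let $\Delta\subset\Omega$ be a bi-Lipschitz image of an open Euclidean sector, with vertex $\zeta$. If $\Delta$ is disjoint from its other $G$-translates, then $\zeta\in\Omega$.
\end{lem}

\begin{proof}
By the Ahlfors finiteness theorem \cite{Ahl}, $\Omega/G$ has finite Poincar\'e area, and hence so does $\Delta$. The limit set of $G$ is uniformly perfect, so the Poincar\'e density of $\Omega$ at $x$ is at least $c'/\mathrm{dist}(x,\partial\Omega)$ for some $c'>0$; see \cite{BP,Pom,Can}. If $\zeta\in\partial\Omega$, the area of $\Delta$ is at least a positive multiple of $\int_\Delta \mathrm{dist}(x,\zeta)^{-2}$, which diverges.
\end{proof}

\section{The first contact around a tile}\label{s:contact}

This section does not use stability.

\begin{prop}\label{prop:contact}
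Suppose that $D$ is injective on the $r$-neighborhood of every tile. Let $M$ be the complement of a system of holes of diameter less than $r$. If $M\cap N_T(P)$ contains a double pair for some tile $P$, then $M$ contains a double pair of depth at most $T$.
\end{prop}

\begin{proof}
Necessarily $T>r$. Note also that $D$ is injective on a neighborhood of the closure of each hole.

For $t\ge r$ write $N_t=N_t(P)$. Call a hole \emph{inner} if it is contained in $N_t$, and \emph{marginal} if it meets $N_t$ but is not inner. The closure of a marginal hole misses $P$. Its boundary circle crosses one boundary curve of $N_t$, transversely and in exactly two points, since both curves are Euclidean circles or arcs. Put
\begin{align*}
V_t&=\operatorname{int}N_t\setminus(\text{closures of all holes}),\\
W_t&=\operatorname{int}N_t\setminus(\text{closures of marginal holes}).
\end{align*}
The set $\overline{W_t}$ is obtained by taking disjoint bites out of the boundary of $N_t$. So it is homeomorphic to $P$, by a homeomorphism matching corresponding boundary components and their orientations. The closure of an inner hole touches $\partial W_t$ in at most one point. Hence $V_t$ is connected, and $\overline{V_t}=M\cap N_t$.

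We have $V_t=\bigcup_{s<t}V_s$ for $t>r$. So there is a largest $t\in[r,T]$ for which $D$ is injective on $V_t$. Fix this $t$, and write $V=V_t$ and $W=W_t$.

\smallskip
\emph{Step 1: $D$ is injective on $W$.} Let $B$ be an inner hole. Then $D(B)$ is one side of the Jordan curve $D(\partial B)$. By \eqref{eq:open}, the connected set $D(V)$ misses this curve. It contains points on the other side, so it misses $D(\overline B)$.

If $W$ contained a double pair, we could move both points off the boundary circles of the holes. They would then lie in different inner holes $B,B'$. The open set $D(B)$ misses $D(V)$, and hence misses $D(\partial B')$. So $D(B)\subset D(B')$, and by symmetry the two sets are equal. But then some points of $V$ just outside $B$ and just outside $B'$ have the same image, a contradiction.

\smallskip
\emph{Step 2: $D(\overline W)$ avoids the limit set of $G=\rho(\Gamma_P)$.} By Step 1, $\Gamma_P$ acts freely and properly discontinuously on the open set $D(W)$. So $\rho$ is faithful on $\Gamma_P$, the group $G$ is Kleinian and free of rank two, and $D(W)$ lies in its domain of discontinuity $\Omega$. Each point of $\partial W$ is the vertex of a small sector in $W$ that is disjoint from its other translates. Lemma \ref{lem:sector} gives $D(\overline W)\subset\Omega$.

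\smallskip
\emph{Step 3: there is a double pair $z,w$ in $M\cap\partial W$.} By Step 1 and \eqref{eq:open}, it is enough to find one in $\overline V$. If $t=T$, it is given. Otherwise choose $t_n\downarrow t$ and a double pair in each $V_{t_n}$. After translating by $\Gamma_P$ and passing to a subsequence, these pairs have the form $(z_n,h_nw_n)$, where $h_n\in\Gamma_P$ and both $z_n$ and $w_n$ converge to points of $\overline V$. We have $D(z_n)=\rho(h_n)D(w_n)$. By Step 2 and proper discontinuity on $\Omega$, a subsequence of $h_n$ is constant. The limit is a double pair in $\overline V$.

\smallskip
\emph{Step 4: projecting to $\partial P$.} We construct a $\Gamma_P$-equivariant map $\varphi:\partial W\to\partial P$ which takes each boundary curve weakly monotonically onto the corresponding line, and satisfies $d(x,\varphi(x))\le t$.

Let $\mathrm{pr}$ be the nearest point projection to $P$, and put $\varphi=\mathrm{pr}$ on $\partial W\cap\partial N_t$. The rest of $\partial W$ consists of arcs of the circles bounding marginal holes. On such an arc, with ends $x_0$ and $x_1$, let $\varphi(x)$ be the point of the interval $I=[\mathrm{pr}(x_0),\mathrm{pr}(x_1)]$ nearest to $\mathrm{pr}(x)$.

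The arc is symmetric about the perpendicular to $\partial P$ through the center of the circle, and $\mathrm{pr}$ has only two critical points on the circle. So $\mathrm{pr}$ is monotone on the arc, apart from possible excursions outside $I$ at its two ends. Hence $\varphi$ is weakly monotone.

The distance bound is clear where $\mathrm{pr}(x)\in I$. Consider an excursion beyond an endpoint $f$ of $I$. Both its ends lie in $N_t$ and on the perpendicular at $f$, so they are within $t$ of $f$. The excursion lies on the opposite side of this perpendicular from the center, so it does not contain the point of the circle farthest from $f$. The distance to $f$ is therefore greatest at one of its ends, and is at most $t$ throughout.

\smallskip
\emph{Step 5: the segment $\sigma=[\varphi(z),\varphi(w)]$ is simple.} Suppose that $g\sigma$ crosses $\sigma$ transversely at a point interior to both. Then $\sigma$ does not lie in a boundary line of $P$, since those lines are simple. So the crossing point is interior to both $P$ and $gP$, and $g\in\Gamma_P$.

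The endpoints of $\sigma$ and $g\sigma$ are four distinct points that alternate on $\partial P$. By Step 4, the pairs $\{z,w\}$ and $\{gz,gw\}$ alternate on $\partial W$. Join $z$ to $w$ and $gz$ to $gw$ by arcs $\alpha$ and $\beta$, with interiors in $W$, which meet exactly once and transversely.

Their images $D(\alpha)$ and $D(\beta)$ are closed curves, based at $D(z)$ and $\rho(g)D(z)$. These base points differ, because $G$ acts freely on $\Omega$. By Step 1 and \eqref{eq:open}, we have obtained two Jordan curves in the sphere that meet in exactly one point and cross there. This is impossible.

Thus $\sigma$ is simple, and $\delta(z,w)\le t\le T$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:qc}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(z_0,w_0)$ is a double pair. Put $T=d(z_0,w_0)+1$, and let $Z$ be given by Lemma \ref{lem:long}. The double pairs near $(z_0,w_0)$ form the graph of a local homeomorphism, and $Z$ is closed and nowhere dense. So after a small move we may assume that $z_0,w_0\notin Z$ and $\delta(z_0,w_0)\le T$. By \S\ref{ss:holes}, we can cover $Z$ by a system of holes of diameter less than $r$ that miss $z_0$ and $w_0$. Let $M$ be their complement.

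By Lemma \ref{lem:long}, there is a double pair $(z,w)$ in $M$ of least depth $\delta_0$. Apply Lemma \ref{lem:enclose} to the open balls of radius $\max\{\delta_0,r\}$ about $z$ and $w$. It gives a tile $P$ and a number $t<\max\{\delta_0,r\}$ with $z,w\in N_t(P)$. Since $D$ is injective on $N_r(P)$, we have $t>r$, and so $t<\delta_0$. By Proposition \ref{prop:contact}, $M$ contains a double pair of depth at most $t$. This contradicts the choice of $\delta_0$, and proves that $D$ is injective.

Now $\Gamma$ acts freely and properly discontinuously on the open set $D(\HH)$, so $\rho$ is discrete and faithful. By Thurston \cite{Thu} and Bonahon \cite{Bon}, if such a representation is not quasi-Fuchsian, then either some simple closed curve is parabolic, or infinitely many simple closed curves have bounded translation length. Both are excluded by \eqref{eq:stable}, which bounds the translation length of a simple closed curve below by $c$ times its length on $S$.
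\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\rho$ is quasi-Fuchsian, then $\Phi$ is a quasi-isometric embedding. Moreover a marking of one conformal boundary component lifts to an injective developing map. The converse is Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
Under (i), compactness of $S$ makes $D$ a quasiconformal map onto a quasidisk, and (ii) follows. Clearly (ii) implies (iii).

Assume (iii). Let $\iota:\HH\to\HHH$ be the $\Gamma$-equivariant isometry onto the plane spanned by the unit circle. For a triple $\theta$ of distinct points of $\Chat$, let $m(\theta)\in\HHH$ be the center of the ideal triangle it spans. Suppose that $\theta$ consists of three equally spaced points on the circle of radius $r$ about $x\in\HH$. Then $D$ is injective on $\theta$. By cocompactness, $m(\theta)$ is boundedly close to $\iota(x)$, and $m(D\theta)$ is boundedly close to $\Phi(x)$.

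A $K$-quasiconformal homeomorphism $h$ of $\Chat$ extends to a quasi-isometry $\hat h$ of $\HHH$, with constants depending only on $K$ \cite{TV}. By stability of quasigeodesics, $\hat h(m(\theta))$ is boundedly close to $m(h\theta)$. Take $h$ to extend $D|_{N_r(P)}$. Then $\Phi$ is boundedly close to $\hat h\circ\iota$ on $P$, with a bound independent of $P$. So \eqref{eq:stable} holds uniformly on all tiles, and $\rho$ is simple-stable.

By Theorem \ref{thm:main}, $D$ is injective and $\rho$ is quasi-Fuchsian. The image of $D$ is a connected open invariant subset of the domain of discontinuity with compact quotient. It is therefore a component, which gives (i).
\end{proof}

\section{Appendix: From closed curves to segments}

Some simple lines are not limits of simple closed geodesics, so the following statement requires an argument.

\begin{prop}\label{prop:arcs}
If $\rho$ is simple-stable, then there are $c,C>0$ such that \eqref{eq:stable} holds for every simple segment $[x,y]$.
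\end{prop}

Let $\C$ be the closure of the set of lifts of simple closed geodesics. By continuity, $\Phi$ maps each line of $\C$ to a quasigeodesic. If $p$ is an endpoint of such a line, then the image of every ray ending at $p$ converges to a point $\xi(p)\in\Chat$. The map $\xi$ is equivariant, and $\xi(p)\ne\xi(q)$ whenever $(p,q)\in\C$.

\begin{lem}\label{lem:horoball}
If $\rho$ is simple-stable, then $\Phi$ maps no simple line into a horoball.
\end{lem}

\begin{proof}
First consider a leaf of a finite lamination which spirals onto two \emph{different} closed geodesics. We claim that its lifts lie in $\C$. The leaf is obtained by spinning an embedded arc between the two curves. This arc is a seam in some pants decomposition, so it occurs in a multicurve that meets every pants curve twice. Apply high powers of the Dehn twists about the two curves, with signs matching the directions of spiraling. Suitable lifts of the resulting geodesics converge to the given lift.

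Now let $\ell=(p,q)$ be a simple line not in $\C$. It suffices to show that $\xi(p)$ and $\xi(q)$ are defined and distinct. The closure of the projection of $\ell$ is a geodesic lamination, and finite laminations are dense in the Hausdorff topology \cite[\S I.4.2]{CEG}. So $\ell$ is a limit of lifts $\ell_n=(p_n,q_n)\notin\C$ of leaves of finite laminations. By the claim, both ends of the $n$th leaf spiral onto the same closed geodesic $\gamma_n$.

The leaf lies in a pair of pants with a boundary curve $\kappa_n\neq\gamma_n$. Cutting along the leaf produces a crown around $\kappa_n$. This crown has one spike if the two ends approach $\gamma_n$ from the same side. Otherwise it has two spikes and lies on both sides of the leaf, and $\kappa_n$ bounds a one-holed torus containing $\gamma_n$.

A lift of the crown adjacent to $\ell_n$ is bounded by a chain of lifts of the leaf and by the axis $(u_n,v_n)$ of an element $k_n$ representing $\kappa_n$. Let $L_n$ be the length of $\kappa_n$. By the claim, the four lines joining $\{p_n,q_n\}$ to $\{u_n,v_n\}$ belong to $\C$. Since $\ell\notin\C$, it follows that $u_n$ and $v_n$ stay away from $p$ and $q$.

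Let $s_n$ be the length of the orthogonal projection of $\ell_n$ to the axis. It is the absolute value of the logarithm of a cross ratio of $p_n,q_n,u_n,v_n$, and so it is bounded. With one spike, $s_n=L_n$. With two spikes, the values of $s_n$ for the crowns on the two sides of $\ell_n$ add up to $L_n$, and we choose the side with $s_n\ge L_n/2$. Thus $L_n$ is bounded. Also $s_n$ is at least half the systole of $S$, so $u_n$ and $v_n$ stay apart. After passing to a subsequence, $k_n=k$ is constant, with axis $(u,v)$.

The four lines joining $\{p,q\}$ to $\{u,v\}$ lie in $\C$. Hence $\xi(p)$ and $\xi(q)$ are defined, and $\xi(p)$ is not fixed by $\rho(k)$. If $q=k^{\pm1}p$, then $\xi(q)\neq\xi(p)$, as required.

Otherwise there are two spikes and $L_n-s_n$ is bounded away from zero. The same argument then lets us assume that the axis of the crown on the other side is constant too. The common perpendicular of the two axes projects to an essential arc in the one-holed torus, disjoint from $\gamma_n$, and this arc determines $\gamma_n$. So only finitely many leaves occur, and $p_n,q_n$ lie in finitely many $\langle k\rangle$-orbits. These orbits accumulate only at $u$ and $v$, so $\ell_n=\ell$ for large $n$. Then $p$ and $q$ are fixed by two boundary elements of the pants group whose product is $k^{\pm1}$. If $\xi(p)=\xi(q)$, this point would be fixed by $\rho(k)$, a contradiction.
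\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arcs}]
We use a geometric form of the Sacker--Sell criterion for uniform hyperbolicity \cite{SS}. For $\zeta\in\Chat$, let $b_\zeta$ be a Busemann function that decreases towards $\zeta$.

There is $L>0$ such that, for every unit speed simple segment $\sigma:[-L,L]\to\HH$ and every $\zeta$, some $s\in[-L,L]$ satisfies
\[
b_\zeta(\Phi\sigma(s))\ge b_\zeta(\Phi\sigma(0))+1 .
\]
Otherwise we could translate the midpoints of longer and longer counterexamples into a compact set and pass to a limit, contradicting Lemma \ref{lem:horoball}.

Let $[x,y]$ be a simple segment of length $n$ with midpoint $z$. Choose $\zeta$ so that $\Phi(x)$ lies on the ray from $\Phi(z)$ to $\zeta$. Starting at $z$, apply the inequality repeatedly until we come within $L$ of $x$ or $y$. This must happen, since $b_\zeta\circ\Phi$ is bounded on the segment, and it takes at least $n/(2L)-1$ steps. Hence, for a constant $C$ independent of the segment,
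\[
\max\{b_\zeta(\Phi x),b_\zeta(\Phi y)\}\ge b_\zeta(\Phi z)+\frac{n}{2L}-C .
\]
By the choice of $\zeta$ we have $b_\zeta(\Phi x)\le b_\zeta(\Phi z)$. So the left side is at most $b_\zeta(\Phi z)+d(\Phi x,\Phi y)$, and \eqref{eq:stable} follows with $c=1/(2L)$.
\end{proof}

\end{document}
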